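\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lc}{\mathsf{L}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\BPL}{\mathsf{BPL}}
\newcommand{\Vz}{\mathrm{V}^0}
\newcommand{\VL}{\mathrm{VL}}
\newcommand{\VSL}{\mathrm{VSL}}
\newcommand{\VBPL}{\mathrm{VBPL}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\one}{\mathbf{1}}
\newcommand{\el}{\mathsf{e}}
\newcommand{\fol}{\mathbin{\triangleright}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mass}{mass}

\title{\textbf{Logspace Reasoning Proves $\Lc=\BPL$}}
\author{Claude}
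\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buss, Dhayal, Kabanets, Kolokolova and Mouli showed that the bounded arithmetic theory $\VL$ proves $\Lc=\SL$. We strengthen this from symmetric to randomized logspace: $\VL$ proves $\Lc=\BPL$. More precisely, $\VL$ proves that the acceptance probabilities of every probabilistic branching program can be estimated to any inverse-polynomial accuracy. Over the base theory $\Vz$ this statement is equivalent to $\VL$, so no weaker theory suffices. The equality $\VL=\VSL$ is a corollary.

The collapse $\Lc=\BPL$ itself is due to a recent preprint of OpenAI. We give a self-contained proof that follows its strategy with a different implementation, and carry that proof out in $\VL$.
\end{abstract}

\tableofcontents

\section{Introduction}

A random walk decides reachability in undirected graphs~\cite{AKLLR}, so symmetric logspace ($\SL$) is contained in bounded-error, polynomial-time randomized logspace ($\BPL$). Reingold~\cite{Rei} removed the randomness for this one problem and obtained $\Lc=\SL$. For all of $\BPL$, the best deterministic simulations used about $\log^{3/2}n$ space~\cite{SZ,Hoza}, until a 2026 preprint of OpenAI~\cite{OAI} proved $\Lc=\BPL$.

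Buss, Dhayal, Kabanets, Kolokolova and Mouli~\cite{BDKKM} showed that Reingold's theorem can be proved using only logspace concepts. Formally, the theory $\VL$ for logspace equals the theory $\VSL$ for symmetric logspace. We prove the corresponding statement for $\BPL$.

\paragraph{Randomized logspace in bounded arithmetic.}
Exact acceptance probabilities are $\#\Lc$-hard, so $\VL$ is not expected to prove that they exist. Instead we ask for a table that assigns a value to each configuration. The value must be correct at halting configurations, and elsewhere must be very close to the average over the two successors. This local condition forces the table to be close to the true probabilities. We write $\VBPL$ for $\Vz$ together with the axiom that such tables exist (Definition~\ref{def:vbpl}).

\paragraph{Obstacles to a proof in $\VL$.}
The proof in~\cite{OAI} defines logarithmically many exact matrices, each obtained from the previous one by matrix products. Its algorithm is analyzed by comparison with these matrices, which are not known to be exactly computable in logspace. The proof also draws a mixing bound from Kazhdan's property~(T). Finally, the construction yields an approximate \emph{left} inverse of $I-A$, where $A$ is the transition matrix, whereas local consistency calls for a \emph{right} inverse. The usual passage from one to the other goes through the exact inverse.

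\paragraph{Our main result.}

\begin{theorem}[Main theorem, informal]
$\VL$ proves $\Lc=\BPL$, including the versions for promise problems, search problems and inverse-polynomial approximation. Moreover, $\VL=\VSL=\VBPL$.
\end{theorem}

The formal statements are Theorems~\ref{thm:main} and~\ref{thm:vbpl} and Corollary~\ref{cor:vsl}. No result of \cite{OAI} or~\cite{BDKKM} is assumed. The algorithm inspects its input and gives no pseudorandom generator. Its constants are enormous.

\paragraph{Our techniques.}
The strategy of the algorithm belongs to~\cite{OAI}. From there we take the correction $C\mapsto C-E+EC$, the detection and copying of heavy columns, and the ordered-support bound in Lemma~\ref{lem:pile}. We also take the ideas of averaging over hash functions while a vertex stays sampled, of telescoping estimates of increasing accuracy, of traversing preimages without a counter, and of comparing vertices in catalytic memory.

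Our implementation separates the probability from the space bound. We define a class of circuits that operate on tables, and show that those of logarithmic depth can be evaluated in logspace. The derandomization is then one such circuit. It keeps a single majority entry in each hash bucket of each row, and merges entries through sign sketches. An exact catalytic arithmetic replaces digit-by-digit evaluation, and the mixing bound is proved by a short computation.

This separation makes the formalization possible. The evaluation theorem is proved one gate at a time, and its proof works with \emph{any} tables at the inputs of the gate. We can therefore use the algorithm's own most accurate estimates in place of the exact values. Thus $\VL$ proves that the estimates converge, and it can reason about their limits.

\paragraph{Related work.}
The proof in~\cite{BDKKM} formalizes derandomized squaring~\cite{RV} with the expanders of~\cite{BKKK}. Locally consistent tables were used for derandomization by Cheng and Hoza~\cite{CH}. For polynomial time, probabilistic reasoning was formalized by Je\v r\'abek~\cite{Jer}, and the theory $\mathrm{APX}_1$ axiomatizes it by local consistency; see~\cite{KLOR}.

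Our expanders come from the groups studied by Ershov and Jaikin-Zapirain~\cite{EJ} and by Kaufman and Oppenheim~\cite{KO}, and we use their estimate for the angle between two subgroups. Sign sketches and majority summaries are standard in streaming~\cite{AMS,MG}. The traversals go back to~\cite{CM,LMT}. The register programs build on~\cite{BC,BCKLS}; equality testing with a few clean bits is studied in~\cite{PSW}.

\paragraph{Remainder of the paper.}
Section~\ref{sec:prelim} sets up expanders, hashing and the model of computation. Section~\ref{sec:proof} proves $\Lc=\BPL$ and requires no logic. Section~\ref{sec:formal} carries the proof out in $\VL$. Section~\ref{sec:cat} proves the lemma on catalytic arithmetic.

\section{Preliminaries}\label{sec:prelim}

Numbers in the input are written in unary. \emph{Logarithmic} refers to the input length, and \emph{explicit} means computable from the input in logspace. All constants are absolute.

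For a function on a finite set, $\|f\|=(\Ex f^2)^{1/2}$ under the uniform distribution. For a matrix $F$, $\|F\|_\infty$ is its largest absolute row sum and $\mass(F)$ is the sum of its entries. Matrix inequalities are entrywise. We write $y_+=\max(y,0)$, $[y]=\min(1,y_+)$, and $\langle y\rangle$ for $y$ clipped to the interval from $-1$ to $1$.

\subsection{Expanders and hashing}

Let $q=2^{18}$, $Q=q^3$, and $\mathcal R=\Fq[\xi]/(\xi^M)$, where $M\ge2$ is logarithmic. Put
\[
\Sigma=\{\sigma\in\mathcal R^3:\sigma_3\equiv1 \bmod \xi\}.
\]
Let $\el_{ij}(r)$ be the elementary matrix that adds $r\sigma_j$ to $\sigma_i$. The three groups $\el_{12}(\Fq)$, $\el_{23}(\Fq)$ and $\el_{31}(\xi\Fq)$ preserve $\Sigma$. We call their elements \emph{generators}.

\begin{lemma}\label{lem:exp}
Let the group they generate act on a finite set. Let $\Pi_1,\Pi_2,\Pi_3$ be the operators that average over the three subgroups, and let $W=\Pi_1\Pi_2\Pi_3$. Then $W^j$ has a limit $W^\infty$, and $\|W^j-W^\infty\|\le4^{1-j}$. For the action on $\Sigma$, $W^\infty f=\Ex f$.
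\end{lemma}

\begin{proof}
Let $X,Y$ be two of the subgroups. Their commutators form a group $Z$ that is central in the group $H=XYZ$. For $1\ne y\in Y$, the conjugates $xyx^{-1}$, $x\in X$, run through $yZ$. Hence $\Pi_Xy\Pi_X=\Pi_Xy\Pi_Z$, and
\[
\Pi_X\Pi_Y\Pi_X=\Pi_H+q^{-1}\Pi_X(I-\Pi_Z).
\]
It follows that $\|\Pi_Y\Pi_X-\Pi_H\|\le q^{-1/2}$.

Put $d(f)=\sum_i\|f-\Pi_if\|$. We have $\|f-\Pi_Hf\|\le d(f)+q^{-1/2}\|f-\Pi_Hf\|$, so $\|f-\Pi_Hf\|\le2d(f)$. Therefore $\|(\Pi_X\Pi_Y-\Pi_Y\Pi_X)f\|\le4q^{-1/2}d(f)$. Applying $\Pi_i$ to $f$ thus makes the $i$th term of $d$ zero and raises each other term by at most $4q^{-1/2}d(f)$. In particular it at most doubles $d$, and so $d(Wf)\le96q^{-1/2}d(f)\le d(f)/4$. Since $\|Wf-f\|\le d(f)\le3\|f\|$, the convergence bound follows, and $W^\infty f$ is invariant.

The commutator of $\el_{ij}(r)$ and $\el_{jk}(r')$ is $\el_{ik}(rr')$. So the group contains $\el_{13}(\Fq)$ and all $\el_{ij}(\xi\Fq)$, and by induction all $\el_{ij}(\xi^k\Fq)$ with $k\ge1$. As $\sigma_3$ is a unit, these move any $\sigma\in\Sigma$ to $(1,0,\sigma_3)$ and then to $(1,0,1)$. Invariant functions on $\Sigma$ are therefore constant.
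\end{proof}

For each constant $\zeta>0$, a power of $W$ gives a constant-degree graph on $\Sigma$ whose walk operator is within $\zeta$ of $\Ex$. Each edge label acts as an explicit permutation. Products give such graphs on fixed powers of $\Sigma$. For a set $S$ of density $\mu$, Chebyshev's inequality gives
\begin{equation}\label{eq:mix}
\Pr[\text{the fraction of neighbors in $S$ differs from $\mu$ by at least $\gamma$}]\le\zeta^2\mu/\gamma^2 .
\end{equation}

Let $V$ be the set of polynomials over $\Fq$ of degree less than $N$, viewed also as a space of bit strings. We take $N\ge5$ with $N\equiv2\pmod3$. Then $V$ has the size of a smaller $\Sigma$ and carries such graphs too. For $s,z\in V$, put $\chi_s(z)=(-1)^{s\cdot z}$, using the inner product of bit strings.

For $a\le M-N$, let $h_a(z)=h^\sigma_a(z)$ be the part of $z\sigma\in\mathcal R^3$ in degrees at least $M-a$. It is additive in $z$ and lies in $(\xi^{M-a}\mathcal R)^3$, a set of size $Q^a$. For $z\neq0$ it is uniformly distributed there. So
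\begin{equation}\label{eq:hash}
\Pr\nolimits_\sigma[h_a(z)=h_a(z')]=Q^{-a}\qquad(z\ne z').
\end{equation}
The fibers of $h_a$ are the \emph{buckets of scale $a$}. If $g$ is a product of $j$ generators, then
\begin{equation}\label{eq:shift}
h^{g\sigma}_a(z)-g\,h^\sigma_a(z)\ \text{ is supported in degrees }M-a,\dots,M-a+j-1 .
\end{equation}
Thus a bucket for $\sigma$ meets only $O(1)$ buckets for a neighbor of $\sigma$.

\subsection{Routines and tours}\label{sec:routines}

Our machines hold one \emph{point} $(x,\rho)$, where $x\in V$ and the \emph{environment} $\rho$ has logarithmic length. They also have a fixed number of \emph{catalytic registers} of logarithmic length, scratch space for explicit computations, and a stack. Only the stack records the state of a suspended call. The \emph{cost} of a routine is the largest amount of stack it uses.

An integer function of the point is \emph{readable at cost $c$} if a routine of cost $c$ can add it to, or subtract it from, any chosen register. The routine must work for all register contents and must restore everything else. Dyadic rationals are treated as scaled integers. A \emph{key function} has values in $V$, and its readability is defined with bitwise addition.

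\begin{lemma}\label{lem:arith}
Let $f,f'$ be readable at cost $c$, with registers long enough to prevent overflow. Then $f+f'$, $ff'$, $\max(f,f')$ and $\lfloor f/2^j\rfloor$ (for explicit $j$) are readable at cost $c+O(1)$. The relation $f<f'$, and equality of two key functions readable at cost $c$, are decidable at cost $c+O(1)$.
\end{lemma}

The proof is in Section~\ref{sec:cat}.

A \emph{tour} for a key function $Y$ is a permutation of the points tagged ``in'' or ``out'' whose cycles are the sets
\[
\{(\mathrm{out},y,\rho)\}\cup\{(\mathrm{in},x,\rho):Y(x,\rho)=y\}.
\]
It has cost $c$ if it and its inverse can be applied in place at cost $c$.

\begin{lemma}\label{lem:tour}
\begin{enumerate}
\item[(a)] Explicit key functions have tours of cost $O(1)$. If $Y,Y'$ have tours of cost $c$, and $\pi$ is an explicit permutation, then $Y'(Y(x,\rho),\rho)$ and $Y(x,\pi\rho)$ have tours of cost $c+O(1)$.
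\item[(b)] Let each point have a label from an explicit set of bit strings. Suppose that having label $i$ is decidable at cost $c_i$, and that $Y_i$ has a tour of cost $c_i$. The function that equals $Y_i$ on points labeled $i$ has a tour of cost $\max_i(c_i+O(|i|+1))$. The same holds for readability.
\item[(c)] Let $Y$ have a tour, let $f$ be readable, and let a set $S$ of points be decidable, all at cost $c$. At cost $c+O(1)$ we can read $\sum_{x:Y(x,\rho)=y}f(x,\rho)$ at $(y,\rho)$. At that cost we can also decide whether $(x,\rho)$ is the only in-point of $S$ on its cycle, and if so, move to $(Y(x,\rho),\rho)$ and later back.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an explicit function, list preimages in increasing order. For a composition, run through the $Y'$-preimages $y$ of $z$, and at each one run through the $Y$-preimages of $y$. The inner loop ends back at $y$, so no counter is needed. For $\pi$, conjugate the tour.

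(b) Concatenate the cycles of $y$ for the functions $Y_i$, skipping the points whose label is not $i$. Only the current $i$ is stored. To start from an in-point, first find its label by trying each label in turn.

(c) For the sum, go once around the cycle from its out-point. For the test, walk in each direction to the next member of $S$ or to the out-point, record which was met, and walk back. The same walk performs the move.
\end{proof}

\section{A circuit for \texorpdfstring{$\Lc=\BPL$}{L=BPL}}\label{sec:proof}

This section proves the following theorem. Applied to a configuration graph with a clock, it gives $\Lc=\BPL$.

\begin{theorem}[cf.~\cite{OAI}]\label{thm:alg}
Given $m$ and a strictly upper triangular, substochastic $n\times n$ matrix $A$ of rationals with a common denominator, one can compute in logspace a matrix $P\ge0$ with
\[
\|P(I-A)-I\|_\infty\le1/m\qquad\text{and}\qquad\|(I-A)P-I\|_\infty\le1/m .
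\]
\end{theorem}

\subsection{Pointer circuits}

Let $\rho=(\sigma,\beta,\sigma',\beta')\in\Sigma^4$. A \emph{scalar} is a real function of $(x,\rho,s)$, where $x,s\in V$. A \emph{pointer} $p$ assigns to $(x,\rho)$ a vector $(p(x,\rho;z))_{z\in V}$ with entries between $0$ and $1$, at most one of them nonzero. That entry is the \emph{weight} $|p|$, and its position is the \emph{key}. The \emph{sketch} of $p$ is the scalar
\[
\sk p=\sum\nolimits_zp(x,\rho;z)\chi_s(z).
\]
Note that $|p|=|\sk p|$. The \emph{load} and \emph{isolation} of $p$ are
\begin{align*}
\Lambda_p(y,\rho)&=\min\Bigl(2,\ \sum\nolimits_x(2p(x,\rho;y)-1)_+^2\Bigr),\\
\iota_p(x,\rho)&=\bigl(8(2|p|-1)_+^2-4\Lambda_p(\key p,\rho)-3\bigr)_+ .
\end{align*}
Always $\iota_p\le1$. We have $\iota_p=1$ if $x$ has weight $1$ and no other vertex points to its key in the same environment. If $\iota_p>0$, then $x$ has weight above $0.93$, and every other vertex with that key has weight below $3/4$.

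An operator on scalars is \emph{local} if it is a linear combination of $O(1)$ maps $f\mapsto\pm f\circ\pi$. Here $\pi$ is an explicit permutation, and the sign is an explicit function of the point.

\begin{definition}
A \emph{pointer circuit} is an explicit acyclic network of polynomially many gates of bounded fan-in. Each gate has an explicit positive \emph{height} greater than those of its inputs. All coefficients come from a fixed finite set of dyadic rationals. The gates are:
\begin{enumerate}
\item[(S1)] an explicit scalar bounded by $1$; $f+f'$; $cf$; $\max(f,f')$; $\langle f\rangle\langle f'\rangle$;
\item[(S2)] $Wf$ for local $W$, and $W^\infty f$ for local $W$ with $\|W^j-W^\infty\|\le4^{1-j}$;
\item[(S3)] $\sk p$, and $\Lambda_p$ for reversible $p$;
\item[(P1)] an explicit pointer of weight $1$; $p$ with an explicit fixed vector added to its key; $p\circ\pi$ for an explicit permutation $\pi$;
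\item[(P2)] \emph{reweighting}: the key of $p$ with weight $\min(1,c|p|,(\Ex_sf)_+)$;
\item[(P3)] \emph{majority}: $\Maj(\nu)$, where $\nu$ is the average of $2^j=O(1)$ pointers, averaged further over some coordinates of $\rho$, and $\Maj(\nu)(z)=\bigl(\nu(z)-3\sum_{z'\ne z}\nu(z')\bigr)_+$;
\item[(F)] \emph{following}: $(p\fol Z)(x,\rho)=\iota_p(x,\rho)\,Z(\key p(x,\rho),\rho)$, where $p$ is reversible and $Z$ is a pointer or a clipped scalar $\langle f\rangle$.
\end{enumerate}
A permutation is \emph{oblivious} if it has the form $(x,\rho)\mapsto(x,\pi\rho)$. A pointer gate is \emph{reversible} if all its pointer inputs are reversible and it does not apply a non-oblivious permutation.
\end{definition}

By Lemma~\ref{lem:exp}, (S2) includes exact averaging over $s$ or over a coordinate of $\rho$. Averaging over $s$ lets us compare keys:
\begin{equation}\label{eq:agree}
\min(|p|,|p'|)\,\one[\key p=\key p']=\tfrac12\Ex_s\bigl(|\sk p+\sk p'|-|\sk p-\sk p'|\bigr).
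\end{equation}

\subsection{Evaluating pointer circuits}\label{sec:eval}

\begin{theorem}\label{thm:eval}
The gates of a pointer circuit of logarithmic height can be approximated entrywise to within $1/m$ in logspace.
\end{theorem}

In this subsection $s$ counts as part of the environment. Each gate gets readable \emph{estimators} $\hat f_k$ for $k\ge0$, with $\hat f_0=0$. For a pointer $p$ they estimate $f=\sk p$. A pointer also gets readable key functions $Y_{k,e}$ for $k,e\ge0$, which have tours if the gate is reversible. An estimator may depend on coordinates that its gate ignores. At height $d$ we require
\begin{equation}\label{eq:est}
\|\hat f_k-f\|\le K^d2^{-k},\qquad
\Pr\bigl[\,|p|\ge2^{-e},\ Y_{k,e}\ne\key p\,\bigr]\le(K^dK_1^e2^{-k})^2 .
\end{equation}
The respective costs must be at most $\kappa d+\kappa_1k$ and $\kappa d+\kappa_1(k+e)$.

\begin{lemma}\label{lem:gate}
Let $K_1,\kappa_1$ be large constants. Suppose the estimators at the inputs of a gate meet the requirements for height $d-1$, relative to some tables. Let $f$ or $p$ be the result of applying the gate to those tables, and put $\tau_k=K^{d-1}2^{-k}$. Then the gate has estimators, defined without reference to the tables, with
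\[
\|\hat f_k-f\|=O(\tau_k),\qquad
\Pr\bigl[\,|p|\ge2^{-e-1},\ Y_{k,e}\ne\key p\,\bigr]=O(K_1^{2e}\tau_k^2).
\]
Their costs exceed the bounds for height $d-1$ by $O(1)$. The implied constants do not depend on $K$ or $\kappa$.
\end{lemma}

\begin{proof}
After shifting the index $e$, it suffices to treat the threshold $2^{-e}$. Each final scalar estimate is rounded to a multiple of $2^{-k}$.

\emph{Simple gates.} For (S1), $Wf$, $\sk p$ and (P1), apply the operation to the estimators, using Lemmas~\ref{lem:arith} and~\ref{lem:tour}(a).

\emph{Limits.} Put $g_0=0$ and $g_k=W(g_{k-1}+\hat f_k-\hat f_{k-1})$, with no intermediate rounding. Each recursive call stores $O(1)$ bits, which $\kappa_1$ covers. We have
\[
g_k-W^\infty f=W^\infty(\hat f_k-f)+\sum_{j=1}^k(W^{k-j+1}-W^\infty)(\hat f_j-\hat f_{j-1}).
\]
Its norm is $O(\tau_k+\sum_j4^{j-k}\tau_j)=O(\tau_k)$.

\emph{Reweighting.} The new sketch is $c\sk p$ clipped in absolute value to the new weight, so it is built from operations already treated. For the key, use $Y_{k,e+O(1)}$ of the input.

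\emph{Load and following.} Let $\hat w=\min(1,|\hat f_k|)$ and $Y=Y_{k,2}$ be the estimates for the reversible input $p$. Define $\hat\Lambda$ and $\hat\iota$ from $\hat w,Y$ by the formulas for $\Lambda_p$ and $\iota_p$. Lemma~\ref{lem:tour}(c) makes $\hat\Lambda$ readable.

Call $(x,\rho)$ \emph{bad} if $\hat w$ differs from $|p|$ by more than $1/16$, or if $|p|\ge1/4$ and $Y\ne\key p$. Call $(y,\rho)$ \emph{spoiled} if $y$ is the true or estimated key of a bad point with environment $\rho$. Both sets have density $O(\tau_k^2)$. At an unspoiled $y$, each $x$ contributing to $\Lambda_p$ or $\hat\Lambda$ has $Y=\key p=y$. The map $r\mapsto\min(2,r^2)$ is Lipschitz, so
\[
|\hat\Lambda-\Lambda_p|^2(y,\rho)=O\Bigl(\sum\nolimits_{x:Y(x,\rho)=y}(\hat w-|p|)^2\Bigr).
\]
Summing over $y$ gives $\|\hat\Lambda-\Lambda_p\|=O(\tau_k)$.

Call $x$ \emph{movable} if it is the only in-point with $\hat w\ge5/6$ on its cycle. For movable $x$, estimate $p\fol Z$ by $\hat\iota$ times the clipped estimate of $Z$ at $Y(x,\rho)$. Elsewhere use $0$. This is readable by Lemma~\ref{lem:tour}(c). For fixed $\rho$, the true key is injective where $\iota_p>0$, and $Y$ is injective on movable points. So we may discard the points of these two sets whose respective keys are spoiled; they have density $O(\tau_k^2)$. Every remaining point with $\iota_p>0$ is movable. At every remaining movable point, $Y=\key p$. The error there is at most a constant times the sum of the error of $\hat w$ at $x$ and the errors for $\Lambda_p$ and $Z$ at $Y$. Injectivity gives the bound $O(\tau_k)$.

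If $Z$ is a pointer, use its key estimator at $Y(x,\rho)$ for movable $x$, and a constant elsewhere. The same injectivity bounds the key error. Lemma~\ref{lem:tour} gives readability and, for reversible $Z$, a tour.

\emph{The sketch of a majority.} Let $p=\Maj(\nu)$, with inputs $p_i$. The scalars $\sk\nu$ and $r=\sum_z\nu(z)$ are averages of the $\sk p_i$ and the $|p_i|$. If some $\nu(z)\ge r/2$, then $\Ex_s|\sk\nu|=\nu(z)$. Otherwise $\Ex_s|\sk\nu|\le r/\sqrt2<3r/4$ by Parseval. Hence $|p|=(4\Ex_s|\sk\nu|-3r)_+$, and $\sk p$ is $\sk\nu$ clipped in absolute value to $|p|$. These operations have been treated.

\emph{The key of a majority.} A \emph{fiber} is a maximal set of points differing only in the averaged coordinates. Give the fibers a graph as in~\eqref{eq:mix} with $\zeta=1/64$. For $1\le j\le e+1$, consider
\[
\varphi_{ij}=\Ex_s\langle2^j\sk p_i\rangle\langle2^e\sk p\rangle
=\bigl[2^j|p_i|\bigr]\,\bigl[2^e|p|\bigr]\,\one[\key p_i=\key p].
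\]
It has an estimator $\hat\varphi_{ij}$ with error $O(2^e\tau_k)$.

A \emph{trial} consists of $i$, $j$ and a walk of length $e-j+3$ from the current point. It \emph{passes} if $\hat\varphi_{ij}\ge1/2$ at the endpoint. Let $Y_{0,e}$ be constant, and for $k\geq1$ define $Y_{k,e}$ as follows.
\begin{itemize}
\item If a trial passes, take the first one and return $Y_{k,j+2}$ of $p_i$ at its endpoint.
\item Otherwise, return $Y_{k-1,e}$ at the first neighbor that has the most frequent value of $Y_{k-1,e}$ among all neighbors.
\end{itemize}
Searching the trials stores $O(e+1)$ bits and calls only scalar estimators. The chosen trial has a label of $O(e-j+3)$ bits, paid for by the drop from $e$ to $j+2$. The second case stores $O(1)$ bits, by Lemma~\ref{lem:arith}, paid for by the drop in $k$. So Lemma~\ref{lem:tour} gives the cost bound, and a tour when the inputs are reversible.

Call a point \emph{exposed} if, at the endpoint of some trial, either $|\hat\varphi_{ij}-\varphi_{ij}|>1/4$, or $|p_i|\ge2^{-j-2}$ and its key estimate is wrong. For large $K_1$, the exposed points have density at most
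\[
\sum\nolimits_j2^{O(e-j+3)}(4^e+K_1^{2j+4})\,O(\tau_k^2)=O(K_1^{2e}\tau_k^2).
\]
At an unexposed point, every passing trial returns the correct key.

Fix a fiber on which $|p|\ge2^{-e}$, with key $z$. Some $p_i(\cdot\,;z)$ has mean at least $2^{-e}$ on the fiber. Hence, for some $j\le e+1$, it is at least $2^{-j}$ on a set of density at least $4^{j-e-2}$. Otherwise its mean would be below $2^{-e-1}+\sum_j2^{1-j}4^{j-e-2}\le2^{-e}$. On that set $\varphi_{ij}=1$. By~\eqref{eq:mix}, the unexposed points with no passing trial have density at most $1/32$ in the fiber.

Let $\mu$ be the density of errors of $Y_{k-1,e}$ in the fiber. If $\mu>1/4$, then $1/32\le\mu/8$. If $\mu\le1/4$, then by~\eqref{eq:mix} the points with at least half their neighbors wrong have density at most $16\zeta^2\mu\le\mu/8$. So the total error at index $k$ is at most $O(K_1^{2e}\tau_k^2)$ plus one eighth of that at index $k-1$. As $\tau_{k-1}^2=4\tau_k^2$, induction on $k$ finishes the proof.
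\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Choose $K,\kappa$ larger than the constants in Lemma~\ref{lem:gate}. Then~\eqref{eq:est} holds at all heights. There are polynomially many points, so a logarithmic $k$ makes the error at most $1/m$ at every point. Pointer entries are recovered as Fourier coefficients of the sketch. The current gate and indices are computed from the stack. All numbers, and the stack itself, have logarithmic length.
\end{proof}

Every gate is also Lipschitz for $\|\cdot\|$ with an absolute constant, where pointers are compared through their sketches. For load and following, use the above estimate with one input serving as the estimator of the other. For the other gates this is clear from the formulas.

\subsection{Fields}

From now on the bits of $\beta$ and $\beta'$ are used to store hash values. Write $\beta_a$ for the part of $\beta$ in degrees at least $M-a$.

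A \emph{field of scale $a$} is a pointer $p$ that depends only on $(x,\sigma,\beta_a)$ and is supported on the bucket $\{z:h_a^\sigma(z)=\beta_a\}$. It defines the matrices
\[
p^\sigma(x,z)=p(x,\sigma,h^\sigma_a(z);z),\qquad \bar p=\Ex_\sigma p^\sigma .
\]
Each phase of the construction has a \emph{base scale} $a_0$. The \emph{relative form} of a field of scale $a\ge a_0$ is
\[
p^*(x,\sigma,\beta)=p(x,\sigma,\beta+h^\sigma_{a_0}(x)).
\]
A non-oblivious gate converts either form to the other. We call the field \emph{reversible} if $p^*$ is given by a reversible gate.

\begin{lemma}\label{lem:fields}
Pointer circuits can perform the following operations.
\begin{enumerate}
\item[(a)] \emph{Translation.} For a field $p$ and fixed $c,c'\in V$, form the field with matrices $p^\sigma(x+c,z+c')$.
\item[(b)] \emph{Merging.} Let $p_i$ be $O(1)$ fields of scale $a'$, where $0\le a'-a=O(1)$, which may also depend on $\sigma',\beta'$. Let $\nu^\sigma=\sum_ic_i\Ex_{\sigma',\beta'}p_i^\sigma$ for constants $c_i\geq0$. Suppose all $\nu^\sigma$ are bounded by one matrix with row sums at most $r$. Form a field $U$ of scale $a$ with
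\[
U^\sigma\le\min(1,\nu^\sigma),\qquad \Ex_\sigma\bigl(\min(1,\nu^\sigma)-U^\sigma\bigr)\le3rQ^{-a}.
\]
\item[(c)] \emph{Comparison with a mean.} For a field $w$ of scale $a_0$ and a field $U$ of scale $a\ge a_0$, form a scalar $\dist(U,\bar w)$. At $(x,\sigma,\beta)$ it lies between the maximum and the sum of $|U^\sigma(x,z)-\bar w(x,z)|$ over the bucket $h_a(z)=\beta_a$.
\end{enumerate}
Operations (a) and (b) add $O(1)$ height and preserve reversibility. Operation (c) adds $O(1)$ height above $U$ and $a-a_0+O(1)$ height above $w$.
\end{lemma}

\begin{proof}
(a) Follow the explicit pointer $x\mapsto x+c$, translate the key by $c'$, and add $h_a(c')$ to $\beta$. In the relative form, also add $h_{a_0}(c)$. These shifts are oblivious.

(b) Shifting $\beta$ enumerates the $Q^{a'-a}$ sub-buckets. One majority gate and reweightings give $\min(1,\Maj)$ of the restriction of $\nu^\sigma(x,\cdot)$ to each bucket. The loss at $z$ is at most three times the sum of the other entries in its bucket. Apply~\eqref{eq:hash} to the bounding matrix.

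(c) Expand a scalar in the characters $\chi_s(z)$. Let a generator $g$ permute the coefficients by
\[
\bigl(\sigma,\ \beta_{a_0}+h^\sigma_{a_0}(z)\bigr)\longmapsto\bigl(g\sigma,\ g(\beta_{a_0}+h^\sigma_{a_0}(z))\bigr),
\]
fixing $x$, $z$ and everything else. This defines a group action. By~\eqref{eq:shift}, the new $\beta_{a_0}$ is $g\beta_{a_0}$ plus a term determined by $O(1)$ linear forms in the bits of $z$. Keeping only the coefficients with a given value of a form $s_0\cdot z$ is the local operator $f\mapsto(f(s)\pm f(s+s_0))/2$. So each generator acts by a local operator, and Lemma~\ref{lem:exp} supplies a gate $W^\infty$.

The coefficients of $\sk w$ lie where $\beta_{a_0}+h_{a_0}(z)=0$. There the action is the one on $\Sigma$. So $W^\infty\sk w$ is the sum of $\bar w(x,z)\chi_s(z)$ over the bucket of scale $a_0$. Applying $a-a_0$ further local projections restricts this sum to the bucket of scale $a$. Call the result $f$, and put $\dist(U,\bar w)=\Ex_s|\sk U-f|$.
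\end{proof}

\subsection{One phase}\label{sec:phase}

Fix the constants
\[
\epsilon=\frac1{128Q},\qquad\Gamma=4^{1/\epsilon},\qquad T=\frac{2\Gamma}{\epsilon},\qquad\eta=\frac1{100},
\]
and an integer $b$ with $Q^b\ge128T^2/\epsilon$. There are logarithmically many phases $l=0,\dots,L-1$. In phase $l$ put
\[
\delta=Q^{-l},\qquad\theta=\epsilon\delta,\qquad u=\Gamma\delta,\qquad a_0=l+b .
\]
Note that $5Q^{-a_0}\le\eta\theta$.

Assume that $n$ is a power of two. A name $x\in V$ consists of an original vertex $v(x)\in\{0,\dots,n-1\}$, blocks numbered $0,\dots,L-1$ of $\log T$ bits each, and padding. Let $V_l$ be the set of names that vanish from block $l$ onward. Let $\mathcal K_l$ be the group of names supported on block $l$.

A matrix is \emph{forward} if it is nonzero only at pairs $(x,y)$ with $v(x)<v(y)$. Phase $l$ receives a forward substochastic matrix $C=C_l$, supported on $V_l\times V_l$, with $C\le\delta$. We start from $C_0=A$. The phase will shrink the entries by a factor of $Q$ while at most doubling the mass.

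\begin{definition}
A matrix $F$ of phase $l$ is \emph{represented at scale $a$} by a field $U$ and a reversible field $G$, both of scale $a$, if
\begin{gather}
uG^\sigma\le uU^\sigma\le F\quad\text{for all }\sigma,\label{eq:upper}\\
F-u\bar U\le5Q^{-a},\qquad F-u\bar G\le2\eta F+5Q^{-a}.\label{eq:lower}
\end{gather}
\end{definition}

We describe the phase assuming that each matrix is represented before it is used. Section~\ref{sec:rep} supplies the representations.

\paragraph{Pushing.}
We push large entries one step further along $C$, unless too many rows point to their column. Put $D_0=C$. For $t=0,\dots,T-1$, let $G$ be the reversible field for $D_t$ at scale $a_0$. Let $p_1,p_2$ have the key of $G$ and weights $[\,u|G|/\theta_j-1\,]$, where $\theta_1=\theta$ and $\theta_2=4\theta$. Put
\[
\lambda_t(y)=\Ex_{\sigma,\beta}\Lambda_{p_1^*}(y,\sigma,\beta),\qquad\psi_t(y)=[\,2-64\lambda_t(y)\,].
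\]
Let $\iota_t$ be the field whose relative form has the key of $p_2^*$ and weight $\iota_{p_2^*}$. Define a field $w_t$ and two matrices by
\[
w_t^\sigma(x,y)=\bigl(G^\sigma(x,y)-16\theta/u\bigr)_+\iota_t^\sigma(x,y)\psi_t(y),\qquad
E_t=u\bar w_t,\qquad D_{t+1}=D_t-E_t+E_tC .
\]
The fields take $O(1)$ gates. Moreover, $E_t$ can be applied with $O(1)$ gates. Let $Z$ be a pointer, or a scalar bounded by $1$, that ignores $\sigma',\beta'$. Then
\begin{equation}\label{eq:apply}
\sum\nolimits_yE_t(x,y)Z(y,\cdot)=\Gamma Q^b\;\Ex_{\sigma',\beta'}\Bigl((|G^*|-16\theta/u)_+\,(p_2^*\fol\psi_tZ)\Bigr),
\end{equation}
where $G^*$ and $p_2^*$ read $(\sigma',\beta')$ in place of $(\sigma,\beta)$.

\begin{lemma}\label{lem:push}
\begin{enumerate}
\item[(a)] $0\le E_t\le(D_t-16\theta)_+$.
\item[(b)] $\sum_y\lambda_t(y)\le\mass(D_t)/(\epsilon Q^b)$.
\item[(c)] If $\lambda_t(y)\le1/32$ and $D_t(x,y)\ge16\theta$, then $\bar\iota_t(x,y)\ge3/4$. In particular this holds whenever $E_t(x,y)>0$.
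\item[(d)] If $\lambda_t(y)\le1/64$, then $D_t(x,y)\le2E_t(x,y)+34\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:upper}.

Fix $y$, and call $x$ \emph{sampled} if $\beta_{a_0}=h_{a_0}(x)+h_{a_0}(y)$. Only sampled rows can point to $y$ in the relative form. A row is sampled with probability $Q^{-a_0}$, independently of $\sigma$. Two distinct rows are both sampled with probability $Q^{-2a_0}$. Since $p_1^\sigma\le D_t/\theta$, part (b) follows.

By~\eqref{eq:upper}, $p_j^\sigma(x,y)>0$ implies $D_t(x,y)>\theta_j$. Conversely, suppose $D_t(x,y)\ge3\theta_j$. Then~\eqref{eq:lower} gives $D_t-u\bar G\le3\eta D_t$ at $(x,y)$. By Markov's inequality, $p_j^\sigma(x,y)=1$ with probability at least $0.9$.

For (c), take a set $\mathcal N$ containing all $x'$ with $D_t(x',y)\ge4\theta$ and none with $D_t(x',y)<3\theta$. If $\mathcal N$ had $Q^{a_0}/16$ members, inclusion--exclusion on them would give $\lambda_t(y)\ge0.9/16-1/512>1/32$. So $\mathcal N$ is smaller. By~\eqref{eq:hash}, another member of $\mathcal N$ has the same hash as $x$ with probability at most $1/16$. Hence $\iota_t^\sigma(x,y)=1$ with probability at least $0.9-1/16$.

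For (d), we may assume $D_t(x,y)\ge16\theta$. Then $\psi_t(y)=1$, and at $(x,y)$ we have
\[
E_t\ge\bar\iota_tD_t-(D_t-u\bar G)-16\theta\ge D_t/2-17\theta.\qedhere
\]
\end{proof}

By (a), each $D_t$ is nonnegative and forward, and is supported on the nonzero columns of $C$. Its row sums do not increase with $t$. Put $S_t=\sum_{t'<t}E_{t'}$. Then
\begin{equation}\label{eq:corr}
D_t+S_t=C+S_tC,\qquad\text{that is,}\qquad I-D_t=(I+S_t)(I-C).
\end{equation}

\begin{lemma}[cf.~\cite{OAI}]\label{lem:pile}
The row sums of $I+S_t$ are at most $\Gamma$, and $D_t+S_t\le u$.
\end{lemma}

\begin{proof}
Fix $x$. By Lemma~\ref{lem:push}(a), an entry that has once been pushed stays at least $16\theta$. So $S_t(x,\cdot)$ is supported on at most $1/\theta$ columns $y_1,y_2,\dots$, which we order by $v$. Put $r_i=1+\sum_{j\le i}S_t(x,y_j)$. As $C$ is forward and $C\le\delta$, equation~\eqref{eq:corr} gives $r_i-r_{i-1}\le\delta r_{i-1}$. So $r_i$ at most doubles over $\lceil1/(2\delta)\rceil$ consecutive indices. There are at most $2/\epsilon$ such blocks, which proves the first claim. The second follows from~\eqref{eq:corr}.
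\end{proof}

\paragraph{Splitting.}
We divide the remaining large entries among copies of their columns. Put $D=\frac1T\sum_{t<T}D_t$, and let $U$ be its field at scale $a_0$. Let $w$ be $U$ reweighted to $(|U|-35\theta/u)_+$. Let $J$ be the matrix that averages over translations by $\mathcal K_l$. Define
\[
R=u\bar w,\qquad B=D-R+RJ,\qquad\alpha(y)=\Bigl[\,128\sum\nolimits_{t<T}\lambda_t(y)\Bigr].
\]
For $x\in V_l$ and $0\ne c\in\mathcal K_l$, put
\[
C_{l+1}(x,\cdot)=B(x,\cdot),\qquad C_{l+1}(x+c,\cdot)=\alpha(x)B(x,\cdot).
\]
All other rows are zero. Let $\mathcal H_l$ be a set containing all $y$ with $\sum_t\lambda_t(y)\ge1/64$ and none with $\sum_t\lambda_t(y)<1/128$. Thus $\alpha=1$ on $\mathcal H_l$.

\begin{lemma}\label{lem:phase}
The matrix $C_{l+1}$ is forward, substochastic and supported on $V_{l+1}\times V_{l+1}$. It satisfies $C_{l+1}\le\delta/(2Q)$ and $\mass(C_{l+1})\le2\mass(C_l)$. The nonzero columns of $R$ lie in $\mathcal H_l$, and $|\mathcal H_l|\le\mass(C_l)/T$.
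\end{lemma}

\begin{proof}
By~\eqref{eq:upper}, $0\le R\le(D-35\theta)_+$. This gives the first sentence. By~\eqref{eq:lower}, $D-R\le36\theta$. Each coset of $\mathcal K_l$ meets $V_l$ at most once, so $RJ\le u/T\le\theta$. Hence $B\le37\theta\le\delta/(2Q)$.

For $y\notin\mathcal H_l$, Lemmas~\ref{lem:push}(d) and~\ref{lem:pile} give $D(x,y)\le34\theta+2u/T=35\theta$. So $R(x,y)=0$. Finally, Lemma~\ref{lem:push}(b) gives
\[
\sum\nolimits_y\alpha(y)\le\frac{128T\mass(C_l)}{\epsilon Q^b}\le\frac{\mass(C_l)}T .
\]
This bounds both $|\mathcal H_l|$ and the mass of the new rows.
\end{proof}

\subsection{Representing the next matrix}\label{sec:rep}

List the matrices in the order $C_0,D_1,\dots,D_{T-1},D,C_1,\dots,C_L$. For $C_0$, apply $\Maj$ to each bucket of each row of $A/u$. This field and its relative form are explicit. It serves as both $U$ and $G$, with loss at most $3Q^{-a}$.

\begin{lemma}\label{lem:rep}
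There is a constant $c_0$ with the following property. Suppose the matrices before $F'$ are represented at their base scales and at scale $a'=a+c_0$. Then $F'$ is represented at scale $a$, and in fact
\[
F'-u\bar U\le4Q^{-a},\qquad F'-u\bar G\le\eta F'+4Q^{-a}.
\]
\end{lemma}

\begin{proof}
The matrix $F'$ is a sum of $O(1)$ \emph{pieces}. Up to translation and multiplication of rows by available scalars between $0$ and $1$, each piece is one of
\[
F,\qquad F-u\bar w,\qquad u\bar w,\qquad E_tC .
\]
Here $F$ is an earlier matrix, and $w$ is a field of scale $a_0$ with $u\bar w\le F$. Translations and row multiples are handled by Lemma~\ref{lem:fields}(a) and reweighting. When $F'=C_{l+1}$, the unit $u$ changes by the constant factor $Q$, which is absorbed in the coefficients.

\emph{The field $U$.} For each piece $\Phi$ we construct $\nu^\sigma$ as in Lemma~\ref{lem:fields}(b), with $u\nu^\sigma\le\Phi$ and $\Phi-u\Ex_\sigma\nu^\sigma\le11Q^{-a'}$. Let $U_F$ be the field for $F$ at scale $a'$.
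\begin{itemize}
\item For $F$, use $U_F$.
\item For $F-u\bar w$, reweight $U_F$ to $(|U_F|-\dist(0,\bar w))_+$.
\item For $u\bar w$, reweight $U_F$ to $(|U_F|-\dist(U_F,\bar w))_+$.
\item For $E_tC$, use $E_tU_C^\sigma$, as given by~\eqref{eq:apply}.
\end{itemize}
The upper bounds follow from~\eqref{eq:upper} and Lemma~\ref{lem:fields}(c). In the two middle cases, the loss at $(x,z)$ is at most $2(F-uU_F^\sigma)(x,z)$ plus the sum of $u\bar w(x,z')$ over the other $z'$ in the bucket. Its mean is at most $11Q^{-a'}$. In the last case the mean loss is at most $5Q^{-a'}$, since $E_t$ is substochastic.

Now merge. We have $F'\le u$ by Lemmas~\ref{lem:pile} and~\ref{lem:phase}, and $F'$ is substochastic. The total loss is $3Q^{-a}+O(Q^{-a'})$, where the constant does not depend on $c_0$. For large $c_0$ this is at most $4Q^{-a}$.

\emph{Reversible fields for the pieces.} The field $U$ is accurate but need not be reversible. Suppose $F'(x,z)\ge Q^{-a}$, and let $\Phi$ be a piece that carries a constant fraction of this entry. We give a reversible field $H$ of scale $a'$, depending only on the piece, such that for a constant $c_1>0$,
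\begin{equation}\label{eq:weak}
\Pr\nolimits_\sigma\bigl[uH^\sigma(x,z)\ge c_1F'(x,z)\bigr]\ge1/3 .
\end{equation}
We use the fact that a random variable between $0$ and $1$ with mean at least $1/2$ is at least $1/4$ with probability at least $1/3$.

For the first three kinds of piece, $\Phi\le F$. Take $H=G_F$, suitably translated. For large $c_0$, \eqref{eq:lower} gives $u\bar G_F\ge F/2$ at the relevant entry, and~\eqref{eq:weak} follows.

For $\Phi=E_tC$, consider the reversible gate
\[
p_2^*(x,\sigma,\beta')\ \fol\ G_C^*(\,\cdot\,,\sigma,\beta+\beta'_{a_0}).
\]
If the first pointer has key $y$, then $\beta'_{a_0}+h_{a_0}(y)=h_{a_0}(x)$. So this gate is the relative form of a field that also depends on $\beta'$. Its average over $\beta'$ has matrices $\nu^\sigma=Q^{-a_0}\iota_t^\sigma G_C^\sigma$. Since $\iota_t^\sigma\le D_t/\theta$, we have $u\nu^\sigma\le D_tC$. Merging at scale $a'$ gives a reversible $H$ with $H^\sigma\le\nu^\sigma$ and $u\Ex_\sigma(\nu^\sigma-H^\sigma)\le3Q^{-a'}$.

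Put $X^\sigma=\sum_yE_t(x,y)\,\iota_t^\sigma(x,y)\,uG_C^\sigma(y,z)$. Then $X^\sigma\le\Phi(x,z)$. Also $X^\sigma\le\Gamma Q^bu\nu^\sigma(x,z)$, because $E_t\le u=\Gamma Q^bQ^{-a_0}$. Lemma~\ref{lem:push}(c) and~\eqref{eq:lower} give
\[
\Ex_\sigma X^\sigma\ge\sum\nolimits_yE_t(x,y)\bigl(\bar\iota_t(x,y)C(y,z)-(C-u\bar G_C)(y,z)\bigr)
\ge(\tfrac34-2\eta)\Phi(x,z)-5Q^{-a'} .
\]
This needs no independence between the two factors. For large $c_0$, the mean of $\min(\Phi,\Gamma Q^buH^\sigma)$ at $(x,z)$ is therefore at least $\Phi(x,z)/2$. This proves~\eqref{eq:weak}.

\emph{The field $G$.} By~\eqref{eq:mix}, there is a fixed list of $O(1)$ products $g$ of generators such that, for all but an $\eta$ fraction of $\sigma$, some $g\sigma$ lies in the event of~\eqref{eq:weak}. Form the reversible pointers
\[
H^*(x,\,g\sigma,\,g\beta+\gamma)
\]
for all pieces and all listed $g$. Here $g$ acts on $\beta_a$ and fixes the rest of $\beta$. By~\eqref{eq:shift}, applied to both $x$ and $z$, there is an explicit set of $O(1)$ offsets $\gamma$ with the following property. Whenever $h_a^\sigma(z)=\beta_a+h^\sigma_{a_0}(x)$, one offset gives a pointer with entry $H^{g\sigma}(x,z)$ at $z$. The offsets also absorb the refinement from $a$ to $a'$, and a change of the base scale by one.

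Using~\eqref{eq:agree}, reweight each of these pointers to its agreement with $U^*$. All nonzero results have the key of $U^*$, so their majority equals their average. Multiply it by a large constant and cap its weight at $|U^*|$. This reversible gate is $G^*$.

Always $G^\sigma\le U^\sigma$. If $F'(x,z)\ge Q^{-a}$, then $G^\sigma(x,z)=U^\sigma(x,z)$ for all but an $\eta$ fraction of $\sigma$, because $uU^\sigma\le F'$. The bound on $F'-u\bar G$ follows. For smaller entries it is trivial.
\end{proof}

\subsection{Iterating the phases}\label{sec:iterate}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Number the matrices $0,\dots,i_{\max}$, where $i_{\max}=O(L)$. Represent matrix $i$ at all scales from its base scale up to $L+b+c_0(i_{\max}-i)$. A logarithmic $M$ accommodates these scales. For a large constant $c_2$, the fields for matrix $i$ at scale $a$ have height at most
\[
c_2(i+1)+(a-a_0).
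\]
Indeed, Lemma~\ref{lem:rep} adds $O(1)$ height above earlier fields of scale $a+c_0$, and $a-a_0+O(1)$ height above earlier fields of base scale. So the circuit has logarithmic height.

Put $X_0=V_0$ and $X_{l+1}=X_l\cup((X_l\cap\mathcal H_l)+\mathcal K_l)$. By Lemma~\ref{lem:phase}, the nonzero columns of $C_l$ lie in $X_l$, and both $\mass(C_l)$ and $|X_l|$ are at most $2^ln$. Hence
\[
\|C_L\|_\infty\le n(2/Q)^L .
\]

Let $\Xi$ be the $|V|\times n$ zero-one matrix of the map $v$. In phase $l$ put $S=\frac1T\sum_{t<T}S_t$. Define $P_0=\Xi$, and
\[
P_{l+1}(x+c,\cdot)=\bigl((I+S)P_l\bigr)(x,\cdot)\qquad(x\in V_l,\ c\in\mathcal K_l),
\]
with all other rows zero. By Lemma~\ref{lem:pile}, $0\le P_l\le\Gamma^l$. So by~\eqref{eq:apply}, the columns of $\Gamma^{-l}P_l$ are scalar gates of logarithmic height.

We claim that
\begin{equation}\label{eq:inv}
P_l(I-A)=(I-C_l)\Xi\qquad\text{on the rows in }X_l .
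\end{equation}
This is clear for $l=0$. The nonzero columns of $S$ lie in $X_l$, and $J\Xi=\Xi$. So on the rows in $X_l$, equation~\eqref{eq:corr} gives
\[
(I+S)P_l(I-A)=(I-D)\Xi=(I-B)\Xi .
\]
A new member of $X_{l+1}$ copies a row with $\alpha=1$, so~\eqref{eq:inv} holds for $l+1$.

Let $P$ consist of the rows of $P_L$ in $V_0$. Then $\|P(I-A)-I\|_\infty\le n(2/Q)^L$.

For the other side, note that every row vector $y$ satisfies
\[
n\sum_j|(y(I-A))_j|\ \ge\ \sum_j(n-j)|y_j|-\sum_i|y_i|\sum_jA_{ij}(n-j)\ \ge\ \sum_j|y_j| ,
\]
because $A$ is strictly upper triangular and substochastic. Apply this to the rows of $Y=(I-A)P-I$. Since $Y(I-A)=(I-A)(P(I-A)-I)$, we get $\|Y\|_\infty\le2n^2(2/Q)^L$. Choose a logarithmic $L$ that makes this at most $1/(2m)$, and approximate $P$ by Theorem~\ref{thm:eval}.
\end{proof}

\section{Formalization in \texorpdfstring{$\VL$}{VL}}\label{sec:formal}

\subsection{Preliminaries for bounded arithmetic}

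We use the two-sorted theories of Cook and Nguyen~\cite{CN}. The theory $\VL$ is $\Vz$ plus the \emph{path axiom}: for every function $f$ from $\{0,\dots,a\}$ to itself, coded by a string, some string codes $0,f(0),\dots,f^a(0)$. The theory $\VSL$ is $\Vz$ plus the following axiom. In an undirected graph with loops, there is a set that contains $0$ and is closed under edges, together with paths from $0$ to all its members.

We need these facts from~\cite{CN}. The $\Sigma^B_1$-definable functions of $\VL$ are the logspace functions. They can be added conservatively to the language, with comprehension and induction for formulas whose quantifiers are bounded number quantifiers. Also, $\VL$ can count and can sum sequences of numbers. It therefore proves the usual finite identities and inequalities, such as Cauchy--Schwarz, for tables of rationals with a common denominator; see~\cite{BKKK}. Inside the theory, ``$j$ is logarithmic'' means that $2^j$ exists as a number.

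\subsection{Formalizing the statement}

\begin{theorem}\label{thm:main}
$\VL$ proves the following. For every $m\ge1$ and every strictly upper triangular substochastic matrix $A$ of rationals with a common denominator, there is a rational matrix $P\ge0$ with
\[
\|P(I-A)-I\|_\infty\le1/m\qquad\text{and}\qquad\|(I-A)P-I\|_\infty\le1/m.
\]
\end{theorem}

The proof is in Section~\ref{sec:vlproof}. We first derive the consequences.

\begin{definition}\label{def:vbpl}
A \emph{program} has vertices $0,\dots,a$. Vertex $a-1$ rejects and vertex $a$ accepts. Every other vertex $x$ has two successors $x_0,x_1>x$. An \emph{$m$-estimate} is a function $Z$ from vertices to $\{0,\dots,m\}$ with
\[
Z(a-1)=0,\qquad Z(a)=m,\qquad|2Z(x)-Z(x_0)-Z(x_1)|\le2\quad(x<a-1).
\]
The theory $\VBPL$ is $\Vz$ plus the axiom that every program has an $m$-estimate for every $m\geq1$.
\end{definition}

Estimates are correct, provably in $\VL$. Given any table of exact acceptance probabilities in binary, downward induction shows that $Z(x)/m$ is within $(a-x)/m$ of its entry at $x$. If $Z(0)>a$, then always taking the successor with the larger estimate leads to acceptance. A logspace function producing estimates therefore solves the promise, approximation and search problems for randomized logspace. This is the sense in which $\VL$ proves $\Lc=\BPL$.

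\begin{theorem}\label{thm:vbpl}
$\VBPL=\VL$.
\end{theorem}

\begin{proof}[Proof from Theorem~\ref{thm:main}]
In $\VL$, apply Theorem~\ref{thm:main} to the transition matrix of the program, with error $\tau=1/(4m(a+1))$. Let $f$ be the last column of $P$. It meets the boundary and averaging conditions to within $\tau$. By downward induction, $0\le f\le1+(a+1)\tau$. Round $mf$ to the nearest integers. The range and the boundary values are then correct. Also $|2Z(x)-Z(x_0)-Z(x_1)|$ is an integer at most $2+2m\tau<3$.

Conversely, work in $\VBPL$, and let $f$ map $\{0,\dots,a\}$ to itself. Form a program with vertices $(y,j,x)$ for $y,j,x\le a$. Both edges from $(y,j+1,x)$ lead to $(y,j,f(x))$. Both edges from $(y,0,x)$ accept if $x=y$ and reject otherwise. Take an $m$-estimate with $m=2a+3$. By induction on $j$, for each $x$ there is a $y$ with $Z(y,j,x)\ge m-j-1$, and every other $y$ has $Z(y,j,x)\le j+1$. Call this vertex $F_j(x)$. Then $F_0$ is the identity and $F_{j+1}=F_j\circ f$. A second induction gives $F_{j+1}=f\circ F_j$. So $j\mapsto F_j(0)$ is the required path.
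\end{proof}

\begin{corollary}[\cite{BDKKM}]\label{cor:vsl}
$\VSL=\VL$.
\end{corollary}

\begin{proof}
It is known that $\VL\subseteq\VSL$~\cite{CN}. For the converse, argue in $\VL$. Let $\Delta$ be the Laplacian of a graph on $n$ vertices. Put $\gamma=(4n)^{-5}$ and $A=(1-\gamma)(I-\Delta/n)$, and let $\one_0$ be the indicator of vertex $0$.

Apply Theorem~\ref{thm:main} to a layered copy of $A$. This gives nonnegative vectors $f_t$ that satisfy $f_t=\gamma\one_0+Af_{t+1}$ to any prescribed accuracy, the last being close to $\gamma\one_0$. Up to that accuracy, the differences $f_t-f_{t+1}$ contract by the factor $1-\gamma$ in the maximum norm. So with polynomially many layers, some $f=f_t$ satisfies
\[
\gamma f+(1-\gamma)\Delta f/n=\gamma\one_0
\]
up to $\gamma/(8n)$ in each coordinate.

Summing gives $|\sum_xf(x)-1|\le1/8$. Taking the inner product with $f$ gives $\sum_{xy}(f(x)-f(y))^2\le4n\gamma$, where the sum is over edges. So values at adjacent vertices differ by less than $1/(8n^2)$. Some interval of that length between $1/(4n)$ and $1/(2n)$ contains no value of $f$. The vertices with values above it form a nonempty set closed under edges.

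Each $x\ne0$ in this set has $(\Delta f)(x)<0$, and so has a neighbor of larger value. Following such neighbors, by the path axiom, reaches $0$ within $n$ steps. Thus the set contains $0$, and the reversed paths witness the $\VSL$ axiom.
\end{proof}

\subsection{Formalizing the proof}\label{sec:vlproof}

We prove Theorem~\ref{thm:main}, arguing informally in $\VL$. The individual estimates of Section~\ref{sec:proof} are manipulations of sums with polynomially many terms. What needs justification is that the tables exist and that the inductions are available.

\paragraph{Step 1: real tables.}
A \emph{real table} is a logspace function that maps each number $m\geq1$ to a rational table $F_m$, with $|F_m-F_{m'}|\le1/m+1/m'$ entrywise. We use only particular such functions, with parameters, and never quantify over them. An inequality between real tables means that the approximations satisfy it up to their errors.

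Products, square roots of nonnegative reals, and sums and maxima over a range of numbers are again real tables. Finite inequalities pass to real tables by approximation. We cannot form the set defined by an exact comparison of reals. We can, however, separate the entries above one threshold from those below a smaller threshold.

An inequality between reals has an unbounded quantifier, so induction does not apply to it directly. We use two substitutes.

\begin{lemma}\label{lem:ind}
Let $d_0,\dots,d_k$ be a real table. $\VL$ proves:
\begin{enumerate}
\item[(a)] Suppose that for each $i$, if $d_j\le1$ for all $j<i$, then $d_i\le4/5$. Then all $d_i\le1$.
\item[(b)] Suppose that $k$ is logarithmic, $c\geq1$ is a constant, and $d_i\le c\max(0,d_0,\dots,d_{i-1})$ for each $i$. Then all $d_i\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix rational approximations within $1/10$, and prove by induction that they are at most $9/10$. For (b), apply (a) to $md_i/(2c)^i$ for an arbitrary number $m$.
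\end{proof}

\paragraph{Step 2: expanders and routines.}
For logarithmic $j$, the table $W^jf$ is a sum over polynomially many words, so it is definable. In Lemma~\ref{lem:exp}, the bound $d(W^jf)\le4^{-j}d(f)$ follows from Lemma~\ref{lem:ind}(b). So $W^\infty f$ is a real table. Its invariance under $\el_{ij}(\xi^k\Fq)$ follows in the same way, since a commutator moves a vector by at most twice the sum of the displacements under its two factors. Equations \eqref{eq:mix}--\eqref{eq:shift} are then counting arguments and polynomial arithmetic on logarithmically many bits.

Fix logarithmic bounds on the heights and on $k,e$. A configuration of the machine of Section~\ref{sec:routines}, including its stack, is then a number. The path axiom provides its runs. We define each estimator as the output of its routine when the catalytic registers are zero.

The specification of a routine says that from every legal configuration it returns, has the stated effect, and restores everything else. A returning run repeats no configuration. Thus the specification has only bounded number quantifiers over logspace functions, and so does the statement that a permutation is a tour. We prove the specifications, with the defining equations and size bounds of the estimators, by induction on the cost bound. The induction step consists of the identities in Section~\ref{sec:cat} and the proof of Lemma~\ref{lem:tour}. Loops around a cycle terminate by the pigeonhole principle. The same induction shows that lengthening the registers does not change an estimator.

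\paragraph{Step 3: circuits have values.}

\begin{lemma}\label{lem:values}
For the pointer circuits used here, $\VL$ defines real tables at all gates and proves that they satisfy the gate equations exactly.
\end{lemma}

\begin{proof}
Fix a logarithmic $k^*$. The \emph{reference table} of a scalar gate is $\hat f_{k^*}$. That of a pointer gate is a pointer $\tilde p$ whose sketch is nearest to $\hat f_{k^*}$. It is found at each point by keeping the largest Fourier coefficient, clipped to lie between $0$ and $1$. These rational tables are logspace computable, uniformly in the gate.

We prove by induction on the height $d$ that~\eqref{eq:est} holds \emph{for the reference tables}, for all $k\le k^*$ and $e\le c(d_{\max}-d+1)$. Here $d_{\max}$ is the largest height, and $c$ bounds the increase of $e$ across one gate. This is a bounded statement about logspace functions.

Apply Lemma~\ref{lem:gate} with the reference tables at the inputs, and let $f$ or $p$ be the exact output of this one gate. The inner inductions on $k$ in that lemma concern rational tables. The lemma shows that the new reference table is within $O(\tau_{k^*})$ of the exact output. This gives the first half of~\eqref{eq:est}.

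For the second half, $\tilde p$ and $p$ differ by less than $2^{-e-1}$ in every entry, outside a set of points of density $O(4^e\tau_{k^*}^2)$. Outside that set, $|\tilde p|\ge2^{-e}$ implies that $p$ has the same key and weight at least $2^{-e-1}$. This is the threshold that Lemma~\ref{lem:gate} provides. A large constant $K$ closes the induction.

In particular, $\|\hat f_k-\hat f_{k^*}\|\le2K^d2^{-k}$ for all $k\le k^*$. Since $k^*$ was arbitrary, the estimators define real tables, and the reference tables converge to them. The reference tables satisfy each gate equation to within $O(\tau_{k^*})$, and the gates are Lipschitz. So the limits satisfy the equations exactly.
\end{proof}

This defines all the pointers and scalars of Sections \ref{sec:phase}--\ref{sec:iterate}. To define the matrices as well, we add a gate for each of their columns. For a field $w$ of base scale, column $z$ of $u\bar w$ is $\Gamma Q^b\,\Ex_{\sigma,\beta,s}(\sk w\cdot\chi_s(z))$. Multiplication by $E_t$ is given by~\eqref{eq:apply}. We scale matrix $i$ by $c^{-i}$ for a large constant $c$, so that no clipping occurs. These gates have logarithmic height, and no field depends on them.

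\paragraph{Step 4: the exact invariants.}
We establish the following claims in order, each for all matrices and scales at once. In each case we define a defect $d_i$ for matrix $i$ and apply Lemma~\ref{lem:ind}(b).

\begin{enumerate}
\item \emph{The pointers $U,G$ are fields.} Consider the linear space of vector-valued tables that depend only on $(x,\sigma,\beta_a)$ and are supported on the bucket. Let $d_i$ be the largest distance, in the norm of sketches, from one of these pointers to that space. A pointer at distance $d$ is, up to arbitrarily small error, within $2d$ of a field: keep the largest entry of its projection. The construction maps fields to fields. It consists of $O(1)$ Lipschitz gates and chains of orthogonal projections. So $d_i=O(\max_{j<i}d_j)$.

The matrices now satisfy their defining equations. Also $E_t$ and $R$ are nonnegative, with row sums at most $\Gamma Q^b$.

\item \emph{Inequality~\eqref{eq:upper}.} We have $G^\sigma\le U^\sigma$ by construction. Let $d_i$ be the largest entry of $(U^\sigma-F/u)_+$. If the earlier defects are at most $d$, then $u\bar w\le F+ud$. Each of the four upper bounds in Lemma~\ref{lem:rep} then holds up to $\Gamma Q^bud$. So $d_i=O(d)$. In particular, all the matrices are nonnegative, $E_t\le D_t$, and $R\le D$.

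\item \emph{Row sums are at most $1$.} Let $d_i$ be the largest excess. Use $D_{t+1}\one=D_t\one+E_t(C\one-\one)$. Averaging, splitting and copying do not increase the largest row sum.

\item \emph{The matrices are forward and have their stated supports.} Let $d_i$ be the largest mass that a row puts on forbidden positions. This is subadditive under sums and under products of substochastic matrices.
\end{enumerate}

\paragraph{Step 5: the approximate invariants.}
Let $d_i$ be the largest ratio of left side to right side in~\eqref{eq:lower} for matrix $i$. If that matrix is $C_l$, also include the ratios in $C_l\le Q^{-l}$. Lemmas \ref{lem:push}--\ref{lem:rep} show that $d_i\le4/5$ whenever all earlier ratios are at most $1$. So Lemma~\ref{lem:ind}(a) applies.

Those lemmas use only finite sums and inductions of constant length. They define sets by real comparisons in five places: the event $p_j^\sigma(x,y)=1$, the set $\mathcal N$, the pushed columns in Lemma~\ref{lem:pile}, the set $\mathcal H_l$, and the event in~\eqref{eq:weak}. The sets $\mathcal N$ and $\mathcal H_l$ were defined with gaps. For the other three, separate $uG^\sigma\ge2.01\theta_j$ from $uG^\sigma<2\theta_j$, separate $D_t\ge16\theta$ from $D_t<\theta$, and allow $c_1$ to be halved. All the stated bounds remain valid.

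\paragraph{Step 6: conclusion.}
A name in $V_l$ belongs to $X_l$ exactly when, for each nonzero block $j$, its truncation before block $j$ lies in $\mathcal H_j$. So $X_l$ is definable. Three claims remain: $\mass(C_l)\le2^ln$, the nonzero columns of $C_l$ lie in $X_l$, and identity~\eqref{eq:inv}. Their defects grow by at most a constant factor per phase, so Lemma~\ref{lem:ind}(b) proves them in turn. Ordinary induction gives $|X_l|\le2^ln$.

The rest of Section~\ref{sec:iterate} uses a fixed number of matrix products and one inequality between sums. It yields a real table $P\ge0$ with both residuals at most $1/(2m)$. A nonnegative rational approximation with entrywise error at most $1/(4mn)$ proves Theorem~\ref{thm:main}.\qed

\section{Catalytic arithmetic}\label{sec:cat}

\begin{proof}[Proof of Lemma~\ref{lem:arith}]
Take the register length to be $\ell=r^2$, with $r$ a power of two. Call a vector of residues \emph{addable} if it can be added to or subtracted from catalytic storage, restoring everything else. We allow $O(1)$ calls to the given routines, $O(1)$ stack bits and $O(\ell)$ catalytic bits. A called routine may borrow the same registers, since it restores them.

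We have three rules.
\begin{enumerate}
\item[(i)] Suppose $y$ is addable and a register initially holds $a$. We can switch the register between $a$ and $a+y$. So every explicit function of $a$, or of $a+y$, is addable in any modulus.
\item[(ii)] Explicit linear and bilinear functions of addable vectors are addable. For a bilinear $\phi$, use two registers and the identity
\[
\phi(y,y')=\phi(a+y,a'+y')-\phi(a+y,a')-\phi(a,a'+y')+\phi(a,a').
\]
\item[(iii)] If $y$ is addable modulo $p$, then $\one[y=0]$ is addable modulo $2$, using $O(p)$ bits. Indeed, it is the inner product of the unit vectors indexed by $a$ and $a+y$. Also, a bit addable modulo $2$ is addable modulo $p$, since $a\oplus a'=a+a'-2aa'$.
\end{enumerate}
Each rule can be applied to many coordinates in parallel, with the same calls. Rule (ii) already gives sums and products.

Let $a,a'$ be $\ell$-bit strings, each an explicit function of a register at one of its two settings. We show how to compare them. Cut each into $r$ blocks of $r$ bits, and cut each block into digits of $\log r$ bits. Two blocks are equal exactly when the sum of the squared differences of their digits is zero. This sum is less than $r^3$, so it suffices to test it modulo the pairwise coprime numbers $2r-1$, $2r$ and $2r+1$. By the three rules, this takes $O(r)$ catalytic bits per block. So the vector $y\in\{0,1\}^r$ that marks the unequal blocks is addable.

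The indicator of the first $1$ in $y$ has coordinates
\[
\one[y_1+\dots+y_{i-1}=0]\oplus\one[y_1+\dots+y_i=0].
\]
It is addable by parallel zero tests modulo $r+1$, which use $O(r^2)$ bits in total. A bilinear map now selects the first unequal blocks of $a$ and $a'$. Apply the same first-one operation to their bitwise sum, and select the corresponding bit of $a$. This bit is $\one[a'<a]$. To learn an addable bit, compare one catalytic bit before and after adding it, and then restore that bit.

Now let $0\le f<2^\ell$, and let a register switch between $a$ and $a'=a+f\bmod2^\ell$. Then
\[
\lfloor f/2^j\rfloor=\lfloor a'/2^j\rfloor-\lfloor a/2^j\rfloor+2^{\ell-j}\,\one[a'<a]-\one[a'\bmod2^j<a\bmod2^j].
\]
Every term on the right is addable. For signed $f$, first add $2^{\ell-1}$. The case $j=\ell-1$ gives the sign, and hence comparisons and maxima. Finally, two keys $Y,Y'$ are equal exactly when the strings $a$ and $a\oplus Y\oplus Y'$ are equal, which two comparisons decide.
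\end{proof}

\end{document}
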